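\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbf P}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\qedsymbol}{$\sharp$}

\begin{document}
\title{Extending free pencils by counting constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{\bf Introduction}

A pencil of small degree on a sufficiently positive divisor tends to come
from the ambient variety. The oldest instance concerns smooth plane curves,
whose pencils of least degree are cut out by lines. For morphisms with large
fibers no numerical condition is needed (\cite{so}):

\begin{thm}[Sommese]
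A surjective morphism $Y\to B$ of projective manifolds with
$\dim Y-\dim B\ge 2$ extends to every projective manifold that contains $Y$
as an ample divisor.
\end{thm}

For curves on surfaces the degree matters, and the basic result is the
following (\cite{se}; compare \cite{re}):

\begin{thm}[Serrano]
On a smooth projective surface, every map of degree $f$ from a smooth
irreducible curve $C$ to $\PP^1$ extends to the surface, provided
$C^2>(f+1)^2$.
\end{thm}

Paoletti (\cite{pa}) allowed singular divisors and arbitrary dimension, and
described the boundary case. The purpose of this note is to give an
elementary proof of his theorem. The ground field $k$ is algebraically closed
of characteristic zero.

\begin{thm}[Paoletti]\label{thm:main}
Let $Y$ be a reduced irreducible divisor on a smooth projective variety $X$
of dimension $n\ge2$, with $Y^2>0$ if $n=2$ and $Y$ ample if $n\ge3$.
Consider a morphism $\phi:Y\to\PP^1$ with fiber class $F$, and put
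$$N=Y^n,\qquad f=F\cdot Y^{n-2},\qquad A=\phi^*\cO_{\PP^1}(1).$$

\noindent
(i) When $f<\sqrt N-1$, the map $\phi$ is the restriction of a morphism
$\psi:X\to\PP^1$, and $H^0(X,\psi^*\cO_{\PP^1}(1))$ injects into $H^0(Y,A)$.
Hence linear normality of $\phi$ implies that of $\psi$.

\noindent
(ii) When $f=\sqrt N-1$ and $N\neq4$, either $\phi$ extends to a morphism
$X\to\PP^1$, or $X$ carries an effective divisor $D$ with
$$(D\cdot Y^{n-1})^2=(D^2\cdot Y^{n-2})\,N,\qquad D\cdot Y^{n-1}=\sqrt N,
\qquad A\subset\cO_Y(D).$$
\end{thm}

The proof in \cite{pa} shows that the rank two bundle
$\mathcal F=\ker(\cO_X^2\to A)$ is unstable. It rests on two substantial
results: Bogomolov's instability theorem on surfaces (\cite{bo}), and the
restriction theorem of Mehta and Ramanathan (\cite{mr}), which carries the
destabilizing subsheaf from a surface back to $X$. The first now has short
proofs. Fern\'andez del Busto (\cite{fdb}) derives it from Kawamata--Viehweg
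vanishing, and Abo, Lazarsfeld and Smith (\cite{als}) from Riemann--Roch, Serre
duality and a discriminant. Both arguments are specific to surfaces, so a
restriction theorem is still needed for $n\ge3$. Serrano's method, and its
extension to normal surfaces by Enokizono (\cite{en}), depend instead on
vanishing theorems of Kodaira type.

The proof below is the same in every dimension. It uses no stability, no
restriction theorem, no duality and no Kodaira-type vanishing. Apart from
basic intersection theory, its inputs are Hilbert polynomials, the theorems
of Serre and Bertini, and the Hodge index inequality
\begin{equation}\label{eq:hodge}
(D^2\cdot Y^{n-2})\,N\le (D\cdot Y^{n-1})^2
\qquad\text{for every divisor $D$ on $X$.}
\end{equation}
For $n=2$ see \cite[V.1.9, V.1.9.1]{ha}; for $n\ge3$ apply that case to a
smooth surface cut out by very ample multiples of $Y$.

The idea is to look for the graph of $\psi$ among the hypersurfaces of
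$X\times\PP^1$ through the graph $\Gamma$ of $\phi$. If $N>4f$, a count of
linear conditions produces a hypersurface that is very singular along
$\Gamma$ and over a fixed finite set $Q\subset X$. A discriminant shows that
one of its components is the graph of a rational map extending $\phi$, and
(\ref{eq:hodge}) controls the base locus of this map.

Several ingredients are borrowed. Our hypersurfaces correspond to twisted
sections of symmetric powers of $\mathcal F$, and looking for such sections
is Bogomolov's idea. Taking the discriminant of an irreducible component
(Lemma \ref{lem:disc}) is the argument of \cite[\S3]{als}, which together
with \cite{pa} is the closest earlier work. Blowing up a base locus and then
applying the index theorem is a device of Langer's inductive proof of
Bogomolov's inequality (\cite{la}). The final numerical step is essentially
that of \cite{re} and \cite{pa}. What appears to be new is the count in
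Proposition \ref{prop:count}, where the conditions imposed at $Q$ replace
both Serre duality and the reduction to surfaces.

\section{\bf Binary forms vanishing along a graph}

We keep the notation of Theorem \ref{thm:main}. The theorem is trivial for
constant $\phi$, so we assume that $\phi$ is onto, and we let $F$ be a
scheme-theoretic fiber. In all cases $\cO_Y(Y)$ is ample, so $f\ge1$. We
first record the dimensions needed for the count. Part (a) below is well
known (cf.\ \cite[III.4.2]{ha2}).

\begin{lem}\label{lem:hilb}
There are polynomials $p,q$, with leading terms $Nx^n/n!$ and
$fx^{n-2}/(n-2)!$, and an integer $r>0$, such that for all $x\gg0$:

(a) $|xY|$ is base point free and $h^0(X,\cO_X(xY))=p(x)$;

(b) for every integer $\beta\ge -x/r$,
$$h^0(Y,\cO_Y(xY)\otimes A^{\beta})=p(x)-p(x-1)+\beta q(x).$$
\end{lem}

\begin{proof}
For $x\gg0$, the bundle $\cO_Y(xY)$ is globally generated and has no $H^1$.
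So the maps $H^1(\cO_X((x-1)Y))\to H^1(\cO_X(xY))$ are onto, hence eventually
bijective, and then $H^0(\cO_X(xY))\to H^0(\cO_Y(xY))$ is onto. This gives
(a), and (b) for $\beta=0$, with $p(x)-p(x-1)$ the Hilbert polynomial of $Y$.

Let $q$ be the Hilbert polynomial of $F$, and choose $r$ so that
$\cO_Y(rY)\otimes A^{-1}$ is ample. Apply Serre vanishing for this bundle to
the sheaves $\cO_Y(iY)$, $0\le i<r$. It gives
$H^1(\cO_Y(xY)\otimes A^\beta)=0$ for $x\gg0$ and $\beta=-\lfloor x/r\rfloor$.
Also $H^1(\cO_F(xY))=0$ for $x\gg0$. By the sequences
$$0\to\cO_Y(xY)\otimes A^{\beta}\to\cO_Y(xY)\otimes A^{\beta+1}
\to\cO_F(xY)\to0,$$
the vanishing persists as $\beta$ increases, and $h^0$ grows by $q(x)$ at
each step.
\end{proof}

Fix $e>0$ with $|eY|$ base point free, and let $Q$ be the intersection of $n$
general members. By Bertini's theorem $Q$ consists of $e^nN$ reduced points,
none of them on $Y$. Let $X'$ be the blow-up of $X$ at $Q$, with exceptional
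divisors $E_i$. We identify divisors on $X$ with their pull-backs, and set
$$\Lambda=Y-\frac1e\sum_iE_i .$$
The $n$ chosen equations generate the ideal of $Q$, so $|e\Lambda|$ is base
point free and $\Lambda$ is nef. Moreover $\Lambda|_Y=Y|_Y$. Since
$(-E_i)^n=-1$, a divisor $L=D-\sum\mu_iE_i$ with $D$ coming from $X$ has
\begin{equation}\label{eq:int}
\begin{aligned}
L\cdot\Lambda^{n-1}&=D\cdot Y^{n-1}-e^{1-n}\textstyle\sum\mu_i,\\
L^2\cdot\Lambda^{n-2}&=D^2\cdot Y^{n-2}-e^{2-n}\textstyle\sum\mu_i^2 .
\end{aligned}
\end{equation}
The graph $\Gamma\simeq Y$ of $\phi$ lies in both $X\times\PP^1$ and
$X'\times\PP^1$.

\begin{defn}
A {\it form of type} $(L,b)$ is a nonzero section $P$ of
$\cO_{X'}(L)\boxtimes\cO_{\PP^1}(b)$, that is, a binary form of degree $b$
with coefficients in $H^0(X',\cO_{X'}(L))$. It is {\it irreducible} if its
divisor is prime. We write $\nu(P)$ for its multiplicity at the generic point
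of $\Gamma$, and put
$$\delta(P)=L\cdot\Lambda^{n-1}-N\Big(\nu(P)-\frac b2\Big).$$
\end{defn}

As $\operatorname{Pic}(X'\times\PP^1)=\operatorname{Pic}X'\oplus\mathbf Z$,
forms factor into irreducible forms, and $\delta$ is additive on products.

To compute $\nu$, choose an affine coordinate $t$ on $\PP^1$ and lift
$\phi\in k(Y)$ to an element $g$ of the discrete valuation ring $\cO_{X,Y}$.
A local equation of $Y$ and $t-g$ are regular parameters at the generic point
of $\Gamma$. So if we trivialize $L$ and write $P=\sum_{j=0}^b a_j(t-g)^j$
with $a_j\in\cO_{X,Y}$, then
\begin{equation}\label{eq:nu}
\nu(P)=\min_j\,(\ord_Y a_j+j).
\end{equation}

\begin{lem}\label{lem:disc}
An irreducible form $P$ of type $(L,b)$ with $\delta(P)<0$ has $b=1$.
\end{lem}

\begin{proof}
For any form with $b=0$, irreducible or not, the class $L-\nu(P)Y$ is
effective. Intersecting it with $\Lambda^{n-1}$ gives $\delta(P)\ge0$.

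Let $P$ be irreducible with $b\ge2$. It is then irreducible over the field
$k(X)$, which has characteristic zero. So its discriminant $\Delta$ is
nonzero, and is a form of type $((2b-2)L,0)$. The discriminant is unchanged
by the translation $t\mapsto t+g$, and it is a linear combination of
monomials $a_{j_1}\cdots a_{j_{2b-2}}$ with $j_1+\dots+j_{2b-2}=b(b-1)$.
By (\ref{eq:nu}),
$$\nu(\Delta)\ge(2b-2)\nu(P)-b(b-1)=(2b-2)\Big(\nu(P)-\frac b2\Big).$$
Therefore $(2b-2)\delta(P)\ge\delta(\Delta)\ge0$.
\end{proof}

\begin{prop}\label{prop:count}
If $N>4f$, there is a form $P$ with $\delta(P)<0$.
\end{prop}

\begin{proof}
Let $w$ be a large integer, and set $m=w^2$ and $c=ew^3$. On $X\times\PP^1$
the line bundle
$$\mathcal M=\cO_X((c+m)Y)\boxtimes\cO_{\PP^1}(2m)$$
has $(2m+1)p(c+m)$ independent sections. We look for a nonzero one such that

(1) its multiplicity along $\Gamma$ is at least $2m$;

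(2) its coefficients vanish to order at least $c/e+1$ at each point of $Q$.

\noindent
Such a section defines a form $P$ of type $(L,2m)$, where
$L=(c+m)Y-(c/e+1)\sum E_i$. By (\ref{eq:int}),
$L\cdot\Lambda^{n-1}=(m-e)N$, so $\delta(P)\le-eN<0$.

Let $I$ be the ideal sheaf of $\Gamma$ in $X\times\PP^1$. The graph is a
Cartier divisor on $Y\times\PP^1$ with normal bundle $A^2$. Hence it is a
local complete intersection in $X\times\PP^1$, so that
$I^s/I^{s+1}=\operatorname{Sym}^s(I/I^2)$, and there is an exact sequence
$$0\to\cO_Y(-Y)\to I/I^2\to A^{-2}\to0 .$$
Thus $\mathcal M/I^{2m}\mathcal M$ has a filtration with quotients
$$\cO_Y((c+m-i)Y)\otimes A^{2m-2j},\qquad i,j\ge0,\quad i+j<2m .$$
Put $x=c+m-i$ and $l=j-m$. The quotients are then $\cO_Y(xY)\otimes A^{-2l}$
with $|l|\le m$ and $c+l<x\le c+m$. Since $m/c\to0$, Lemma \ref{lem:hilb}
applies to all of them for large $w$. So (1) is ensured by at most
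$$\sum_{l=-m}^m\Big(p(c+m)-p(c+l)-2l\sum_{x=c+l+1}^{c+m}q(x)\Big)$$
linear conditions. For (2) we need at most
$$(2m+1)\,e^nN\binom{c/e+n}{n}=(2m+1)p(c)+O(mc^{n-1})$$
more; implied constants are independent of $w$. The space of solutions
therefore has dimension at least
\begin{equation}\label{eq:dim}
\sum_{l=-m}^m\Big(p(c+l)-p(c)+2l\sum_{x=c+l+1}^{c+m}q(x)\Big)+O(mc^{n-1}).
\end{equation}
With $\gamma=c^{n-2}/(n-2)!$, Taylor's formula gives
\begin{align*}
p(c+l)-p(c)&=l\,p'(c)+\tfrac12N\gamma\,l^2+O(m^3c^{n-3}),\\
2l\sum_{x=c+l+1}^{c+m}q(x)&=2f\gamma\,l(m-l)+O(m^3c^{n-3}).
\end{align*}
The terms linear in $l$ cancel in the sum, and (\ref{eq:dim}) becomes
$$\frac{N-4f}{2}\,\gamma\sum_{l=-m}^m l^2+O(m^4c^{n-3}+mc^{n-1}).$$
The first term grows like a positive multiple of $w^{3n}$, while the error is
$O(w^{3n-1})$. So a nonzero solution exists for large $w$.
\end{proof}

\section{\bf Extending the pencil}

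Write $\phi=(v_0:v_1)$, where $v_0,v_1\in H^0(Y,A)$ generate $A$. The
inequality $N>4f$ already extends $\phi$ to a rational map of small degree.

\begin{thm}\label{thm:rat}
Suppose $N>4f$. Then there are an effective divisor $D$ on $X$, sections
$s_0,s_1$ of $\cO_X(D)$ with no common zeros in codimension one, and a nonzero
section $\sigma$ of $\cO_Y(D)\otimes A^{-1}$, such that $s_i|_Y=\sigma v_i$
for $i=0,1$. The degree $d=D\cdot Y^{n-1}$ satisfies
$$d<N/2\qquad\text{and}\qquad d(N-d)\le fN .$$
\end{thm}

\begin{proof}
Some irreducible factor $P$ of the form in Proposition \ref{prop:count} has
$\delta(P)<0$. By Lemma \ref{lem:disc} it is linear, say $P=s_0t-s_1$ with
$s_i\in H^0(X',\cO_{X'}(L))$. By irreducibility $s_0$ and $s_1$ have no common
zeros in codimension one. In particular they do not both vanish on $Y$, so
$\nu(P)\le1$ by (\ref{eq:nu}). As $L$ is effective and $\Lambda$ is nef,
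$L\cdot\Lambda^{n-1}\ge0$. Hence $\delta(P)<0$ forces
\begin{equation}\label{eq:small}
\nu(P)=1,\qquad L\cdot\Lambda^{n-1}<N/2 .
\end{equation}
So $P$ vanishes on $\Gamma$, which says that $s_0v_1=s_1v_0$ on $Y$. Since
$v_0,v_1$ generate $A$, we get $s_i|_Y=\sigma v_i$ for a nonzero section
$\sigma$ of $\cO_Y(L)\otimes A^{-1}$.

Take for $L$ the divisor of $s_0$, and write $L=D-\sum\mu_iE_i$ with $D$
effective on $X$. The $s_i$ extend from $X\setminus Q$ to sections of
$\cO_X(D)$, and $\cO_Y(L)=\cO_Y(D)$. It remains to bound $d$.

On $X'$, the scheme $s_0=s_1=0$ is empty or a complete intersection of
dimension $n-2$, and has class $L^2$. It contains the zero scheme of $\sigma$,
a Cartier divisor on $Y$. As $\Lambda$ is nef and $\Lambda|_Y=Y|_Y$, it
follows that $L^2\cdot\Lambda^{n-2}\ge d-f$. Put $\rho=e^{1-n}\sum\mu_i$.
There are $e^nN$ terms, so the Cauchy--Schwarz inequality gives
$e^{2-n}\sum\mu_i^2\ge\rho^2/N$. By (\ref{eq:hodge}) and (\ref{eq:int}),
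$$d-f\le L^2\cdot\Lambda^{n-2}\le\frac{d^2-\rho^2}{N}.$$
This yields $d(N-d)\le fN$, and also
$$\Big(d-\frac N2\Big)^2\ge\rho^2+\frac{N(N-4f)}4>\rho^2 .$$
But $d-N/2<\rho$ by (\ref{eq:int}) and (\ref{eq:small}). Hence $d-N/2$ is
negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In both cases $N\ge(f+1)^2\ge4f$. Equality throughout would mean $f=1$ and
$N=4$, which both (i) and (ii) exclude. So $N>4f\ge4$, and Theorem
\ref{thm:rat} applies. It gives
$$d(N-d)\le fN\le\sqrt N\,(N-\sqrt N).$$
Both $d$ and $\sqrt N$ are less than $N/2$, and in that range $x(N-x)$ is
strictly increasing. Therefore $0\le d\le\sqrt N$, and $d<\sqrt N$ in case
(i). Let $Z\subset X$ be the scheme $s_0=s_1=0$, whose class is $D^2$.

Suppose $Z\ne\emptyset$. Since $n=2$ or $Y$ is ample, (\ref{eq:hodge}) gives
$$1\le D^2\cdot Y^{n-2}\le d^2/N\le1 .$$
So $d=\sqrt N$ and $D^2\cdot Y^{n-2}=1$. We are thus in case (ii), the two
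equalities stated there hold, and multiplication by $\sigma$ is the required
inclusion $A\subset\cO_Y(D)$.

Suppose $Z=\emptyset$. Then $\psi=(s_0:s_1)$ is a morphism with
$\psi^*\cO_{\PP^1}(1)=\cO_X(D)$. The section $\sigma$ vanishes nowhere, so
$\psi|_Y=\phi$. The kernel of the restriction $H^0(X,\cO_X(D))\to H^0(Y,A)$ is
$H^0(X,\cO_X(D-Y))$. This is zero, because $Y$ is nef and
$(D-Y)\cdot Y^{n-1}=d-N<0$. In particular, $h^0(A)=2$ implies
$h^0(\cO_X(D))=2$.
\end{proof}

\begin{exmp}
The second alternative in (ii) does occur. Let $Y\subset\PP^2$ be a smooth
curve of degree $a\ge3$, and let $\phi$ be the projection from a point
$y\in Y$. Then $N=a^2$ and $f=a-1$, and $\phi$ does not extend, since every
morphism $\PP^2\to\PP^1$ is constant. Here $s_0,s_1$ span the lines through
$y$, and $\sigma$ vanishes exactly at $y$.
\end{exmp}

\end{document}
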